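\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\numberwithin{equation}{section}

\def\bbR{\mathbb{R}}
\def\dd{\mathrm{d}}
\def\spc{\mathrm{sc}}
\def\CC{\mathsf{C}}
\def\Sol{\mathfrak{Sol}}
\def\PP{\mathfrak{P}}
\def\sk{\vspace{2mm}}

\title{An elementary construction of Poisson algebras\\
for non-linear scalar fields in the Cahiers topos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Benini and Schenkel proved that the Hamiltonian observables of a non-linear scalar field on any globally hyperbolic spacetime form a Poisson algebra in the Cahiers topos. We derive their theorem, in full generality, from the first-order Taylor formula. The proof takes place in the linear space of all fields, where the presymplectic form has constant coefficients. It needs neither microlinearity nor Cartan calculus, and it treats compact and non-compact Cauchy surfaces together.
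\end{abstract}

\tableofcontents

\section{\label{sec:intro}Introduction and summary}
The observables of a classical field theory are functions on its space of solutions, and their Poisson bracket should come from the presymplectic form of \cite{Zuckerman}. For a non-linear field equation the solution space has no evident manifold structure, but it always exists as an object of the Cahiers topos \cite{Dubuc}. Benini and Schenkel \cite{BS} used this to study the equation $\square\Phi+\rho(\Phi)=0$, for an arbitrary smooth function $\rho$, on an arbitrary oriented and time-oriented globally hyperbolic Lorentzian manifold. Their main result \cite[Theorem 2]{BS} concerns pairs $(F,v)$ of a function and a spacelike compact vector field on the solution space such that $\dd F=\iota_v\omega$, where $\omega$ is the presymplectic form. It states that these pairs form a Poisson algebra object.
\sk

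The proof in \cite{BS} is modeled on the one for symplectic manifolds and has three ingredients:
1.)~The Jacobi and Leibniz identities for vector fields, which are imported from the synthetic theory of microlinear spaces \cite[Chapter 3]{Lavendhomme}.
2.)~The Cartan calculus on such spaces \cite[Chapter 6]{Lavendhomme}, together with $\dd\omega=0$.
3.)~A second pass through the computations for non-compact Cauchy surfaces, where $\omega$ is defined only on some pairs of vector fields.
\sk

We replace these ingredients by two observations. First, a solution is determined by its underlying field. The identities we need between directional derivatives therefore hold on all functions once they hold on a single one, the inclusion of solutions into fields, and on that function they hold by definition. Second, after a Cauchy surface is fixed, $\omega$ is the restriction of a constant bilinear pairing of fields, and this pairing also accepts arguments that are not tangent to the solution space. We can thus differentiate the Hamiltonian vector field equation by the product rule. This gives a symmetry relation, from which closure of the Poisson bracket follows in one line.
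\sk

Both observations have classical precedents. The description of the Lie bracket by a commutator of infinitesimal flows is due to Reyes and Wraith \cite{ReyesWraith}, see also \cite{Kock}, and the explicit formulas for the bracket and for $\omega$ from which we start appear in \cite[Appendix A]{BS}. Our symmetry relation is a version of the well-known fact that a Hamiltonian vector field on a symplectic vector space has a skew-adjoint derivative, see \cite{ChernoffMarsden} and \cite[Section 2]{Palais}. The usual proof of that fact tests against constant vector fields, which in general are not tangent to a non-linear solution space. Our contribution is to run the argument on the solution space itself and to show that it suffices for the whole theorem. Among later works, \cite{GS1,GS2} develop Lagrangian field theory in sheaf topoi, and \cite{AB,Blohmann} construct Cartan calculi in tangent categories. The latter give general versions of 1.)\ and 2.), building on the Jacobi identity of \cite{CockettCruttwell}. We use none of these results, and from \cite{BS} we take only the definitions.
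\sk

The paper is organized as follows: Section \ref{sec:prelim} fixes the setting. The proof occupies Section \ref{sec:vector}, on directional derivatives, and Section \ref{sec:poisson}, which ends with Theorem \ref{theo:main}. Section \ref{sec:conclusion} comments on the scope of the argument. Appendix \ref{app:comparison} checks that our formulas describe exactly the objects defined in \cite{BS}.

\section{\label{sec:prelim}Preliminaries}

\paragraph{The Cahiers topos:}
A formal manifold $t=N\times\ell W$ is the formal dual of a $C^\infty$-ring $C^\infty(N)\otimes_\bbR W$, where $N$ is a manifold and $W$ a Weil algebra. The Cahiers topos $\CC$ consists of the sheaves on formal manifolds, for the covers induced by open covers of $N$. Its line object is the ring $R$ with $R(t)=C^\infty(N)\otimes_\bbR W$. Exponential objects are given by $Y^X(t)=\mathrm{Hom}_\CC(t\times X,Y)$. The tangent bundle of $X$ is $TX=X^D$, where $D=\ell\bbR[\epsilon]$ and $\epsilon^2=0$, so that $TX(t)=X(t\times D)$.
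\sk

Passing from $t$ to $t\times D$ replaces $W$ by $W\otimes_\bbR\bbR[\epsilon]$. We leave pullbacks along the projection $t\times D\to t$ implicit. Since $\bbR[\epsilon]=C^\infty(\bbR)/(x^2)$, each $a\in R(t)$ with $a^2=0$ determines a section of this projection along which $\epsilon$ pulls back to $a$. We call pullback along this section the \emph{substitution} $\epsilon\mapsto a$. An $R$-module $V$ in $\CC$ is called \emph{Euclidean} if, for all $t$, every element of $V(t\times D)$ is of the form $x+\epsilon y$ for unique $x,y\in V(t)$. The module $R$ is Euclidean.

\paragraph{Fields and their pairing:}
Let $M$ be an $m$-dimensional oriented and time-oriented globally hyperbolic Lorentzian manifold and $\Sigma\subseteq M$ a smooth Cauchy surface. The object of $p$-forms on $M$ is $\Omega^p(M)(t)=\Omega^{0,p}(N\times M)\otimes_\bbR W$, i.e.\ it consists of $W$-valued smooth families of $p$-forms parametrized by $N$. The space of fields is $E:=R^M=\Omega^0(M)$. The operators $\dd_M$, $\ast$ and $\square$ act along $M$ and are $R$-linear morphisms.
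\sk

For $K\subseteq M$ compact, let $J(K)$ be the union of its causal future and past. The submodule $E_\spc\subseteq E$ of spacelike compact fields consists of those $\Psi\in E(t)$ for which $N$ is covered by open sets $U$ such that $\Psi|_{U\times M}$ is supported in $U\times J(K_U)$, for some compact $K_U$. The modules $\Omega^p(M)$ are Euclidean by inspection. So is $E_\spc$, because $t$ and $t\times D$ have the same underlying manifold $N$ and the support of $\Psi+\epsilon\Psi'$ is the union of the supports of $\Psi$ and $\Psi'$.
\sk

We need one standard fact from Lorentzian geometry: for compact $K$, the set $J(K)$ is closed and $J(K)\cap\Sigma$ is compact \cite[Appendix A.5]{BGP}. Hence
\begin{equation}\label{eqn:sigma}
\sigma(\Psi,\Psi'):=\int_\Sigma\big(\Psi\,{\ast}\dd_M\Psi'-\Psi'\,{\ast}\dd_M\Psi\big)
\end{equation}
is defined whenever one of the two fields is spacelike compact. By differentiation under the integral sign, it lies in $R(t)$ and is natural in $t$. We get $R$-bilinear morphisms $E_\spc\times E\to R$ and $E\times E_\spc\to R$ with $\sigma(\Psi,\Psi')=-\sigma(\Psi',\Psi)$. No field equation is imposed on the arguments of $\sigma$.

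\paragraph{Solution space:}
Let $\rho:\bbR\to\bbR$ be any smooth function. It acts on $E$ by composition, with Taylor expansion in the nilpotent part. The solution space $\Sol=\Sol(M)\subseteq E$ is given by
\begin{equation}
\Sol(t)=\big\{\Phi\in E(t)\,:\,\square\Phi+\rho(\Phi)=0\big\}~.
\end{equation}
Expanding in $\epsilon$, we see that $T\Sol(t)=\Sol(t\times D)$ consists of all $\Phi+\epsilon\Psi$ with $\Phi\in\Sol(t)$ and $\square\Psi+\rho'(\Phi)\Psi=0$. The subbundle $T_\spc\Sol$ is defined by the further condition $\Psi\in E_\spc(t)$.

\section{\label{sec:vector}Vector fields on the solution space}
Fix a formal manifold $t$. By a \emph{function} with values in a Euclidean module $V$ we mean an element $f\in V^{\Sol}(t)$, i.e.\ a morphism $t\times\Sol\to V$. It assigns to each morphism of formal manifolds $s\to t$ and each $\Phi\in\Sol(s)$ an element $f(\Phi)\in V(s)$, naturally in $s$ over $t$. We omit $s\to t$ from the notation and regard $s\times D$ as lying over $t$ through $s$. The inclusion $\Sol\subseteq E$ defines the $E$-valued function
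\begin{equation}
\varphi(\Phi):=\Phi~.
\end{equation}
Elements of $\Gamma^\infty(T\Sol)(t)$ are $t$-parametrized sections $\Phi\mapsto\Phi+\epsilon\,v(\Phi)$ of the tangent bundle. Thus a \emph{vector field} is an $E$-valued function $v$ such that
\begin{equation}\label{eqn:tangent}
\square v+\rho'(\varphi)\,v=0~.
\end{equation}
It belongs to $\Gamma^\infty(T_\spc\Sol)(t)$ if and only if it takes values in $E_\spc$. Both kinds of vector fields form modules over the ring $R^{\Sol}(t)$ under pointwise operations.

\paragraph{Directional derivatives:}
Let $v$ be a vector field, $f$ a $V$-valued function and $\Phi\in\Sol(s)$. Since $\Phi+\epsilon\,v(\Phi)\in\Sol(s\times D)$, we can write $f(\Phi+\epsilon\,v(\Phi))=x+\epsilon y$ for unique $x,y\in V(s)$. The substitution $\epsilon\mapsto0$ shows that $x=f(\Phi)$. We set $(\partial_vf)(\Phi):=y$. By uniqueness this is natural in $s$, so $\partial_vf$ is a $V$-valued function. For $a\in R(s)$ with $a^2=0$, the substitution $\epsilon\mapsto a$ shows that $v_a\Phi:=\Phi+a\,v(\Phi)$ lies in $\Sol(s)$ and gives the Taylor formula
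\begin{equation}\label{eqn:taylor}
f(v_a\Phi)=f(\Phi)+a\,(\partial_vf)(\Phi)~.
\end{equation}

From the definition, $\partial_v\varphi=v$, and $\partial_v$ is $R(t)$-linear and commutes with $R$-linear morphisms of Euclidean modules. Applied to $E_\spc\subseteq E$, this says that the derivative of an $E_\spc$-valued function along \emph{any} vector field is $E_\spc$-valued. If $B$ is an $R$-bilinear morphism of Euclidean modules, then expanding $B(f+\epsilon\,\partial_vf,\,g+\epsilon\,\partial_vg)$ gives the product rule
\begin{equation}\label{eqn:product}
\partial_vB(f,g)=B(\partial_vf,g)+B(f,\partial_vg)~.
\end{equation}

\paragraph{Lie bracket:}
For vector fields $v$ and $w$ we put
\begin{equation}\label{eqn:lie}
[v,w]:=\partial_vw-\partial_wv~.
\end{equation}
Applying $\partial_v$ to equation \eqref{eqn:tangent} for $w$ gives $\big(\square+\rho'(\varphi)\big)\partial_vw=-\rho''(\varphi)\,v\,w$. The right-hand side is symmetric in $v$ and $w$, so $[v,w]$ is a vector field. It is spacelike compact if $v$ and $w$ are.

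\paragraph{Two identities:}
We claim that, for all vector fields $v,w$ and all $R$-valued functions $F,G$,
\begin{equation}\label{eqn:identities}
\partial_{Fv+Gw}=F\,\partial_v+G\,\partial_w~,\qquad
\partial_{[v,w]}=\partial_v\partial_w-\partial_w\partial_v
\end{equation}
on functions with values in any Euclidean module. For $a^2=b^2=0$, two applications of \eqref{eqn:taylor} give
\begin{equation}\label{eqn:twostep}
f(w_bv_a\Phi)=\big(f+a\,\partial_vf+b\,\partial_wf+ab\,\partial_v\partial_wf\big)(\Phi)~.
\end{equation}
Let $\Phi\in\Sol(s)$, $u:=Fv+Gw$ and $z:=[v,w]$. Over $s\times D$, take $a=\epsilon F(\Phi)$ and $b=\epsilon G(\Phi)$. Then $ab=0$, and therefore
\begin{equation}\label{eqn:difference1}
f(w_bv_a\Phi)-f(u_\epsilon\Phi)=\epsilon\,\big(F\,\partial_vf+G\,\partial_wf-\partial_uf\big)(\Phi)~.
\end{equation}
Over $s\times D\times D$, take instead the two generators $a=\epsilon_1$ and $b=\epsilon_2$. Replacing $\Phi$ by $z_{ab}\Phi$ changes the right-hand side of \eqref{eqn:twostep} only by $ab\,(\partial_zf)(\Phi)$, since $a^2=b^2=0$. The same is true with $v_a$ and $w_b$ interchanged, so
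\begin{equation}\label{eqn:difference2}
f(w_bv_a\Phi)-f(v_aw_bz_{ab}\Phi)=ab\,\big(\partial_v\partial_wf-\partial_w\partial_vf-\partial_zf\big)(\Phi)~.
\end{equation}
For $f=\varphi$, the right-hand sides of \eqref{eqn:difference1} and \eqref{eqn:difference2} vanish by the definitions of $u$ and $z$. Hence in each equation the two solutions on the left-hand side are equal. The left-hand sides then vanish for every $f$, and the coefficients of $\epsilon$ and $\epsilon_1\epsilon_2$ give \eqref{eqn:identities}.

\section{\label{sec:poisson}Poisson algebra for arbitrary Cauchy surfaces}

\paragraph{Hamiltonian vector field equation:}
The presymplectic form is $\omega(v,w):=\sigma(v,w)$, evaluated pointwise on two vector fields of which at least one is spacelike compact. As in \cite{BS}, a $1$-form on $\Sol$ is an $R^{\Sol}$-linear map from $\Gamma^\infty(T\Sol)$ to $R^{\Sol}$. Examples are $\dd F:u\mapsto\partial_uF$, by \eqref{eqn:identities}, and $\iota_v\omega:u\mapsto\omega(v,u)$ for spacelike compact $v$. The pullback of $\dd$ and $\iota_{(\,\cdot\,)}\omega$ is the subobject
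\begin{equation}\label{eqn:P}
\PP(M)=\big\{(F,v)\,:\,\dd F=\iota_v\omega\big\}\ \subseteq\ R^{\Sol}\times\Gamma^\infty(T_\spc\Sol)~.
\end{equation}
Explicitly, a pair $(F,v)$ over $t$ lies in $\PP(M)(t)$ if and only if, after pullback along every $t'\to t$,
\begin{equation}\label{eqn:ham}
\partial_uF=\sigma(v,u)\qquad\text{for all vector fields $u$ over $t'$}~.
\end{equation}
The product, unit and bracket of \cite{BS} are
\begin{subequations}\label{eqn:operations}
\begin{align}
(F,v)\cdot(G,w)&:=(FG,\,Fw+Gv)~,\qquad \mathbf{1}:=(1,0)~,\\
\big\{(F,v),(G,w)\big\}&:=\big(\iota_v\iota_w\omega,\,[v,w]\big)=\big(\sigma(w,v),\,[v,w]\big)=\big(\partial_vG,\,[v,w]\big)~,\label{eqn:bracket}
\end{align}
\end{subequations}
where the last equality is \eqref{eqn:ham} for $(G,w)$. All our constructions commute with pullback along $t'\to t$. To see that \eqref{eqn:operations} defines morphisms into $\PP(M)$, we may therefore pull back the given pairs first, and so it suffices to check \eqref{eqn:ham} with $t'=t$ arbitrary.

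\paragraph{Closure of the operations:}
Let $(F,v),(G,w)\in\PP(M)(t)$. The vector fields in \eqref{eqn:operations} are spacelike compact by Section \ref{sec:vector}. Equation \eqref{eqn:ham} is $R(t)$-linear in $(F,v)$ and holds for $(1,0)$. It holds for the product because
\begin{equation}
\partial_u(FG)=F\,\sigma(w,u)+G\,\sigma(v,u)=\sigma(Fw+Gv,u)~.
\end{equation}
For the bracket, let $u,u'$ be arbitrary vector fields. By \eqref{eqn:ham}, \eqref{eqn:identities} and the product rule,
\begin{align*}
\sigma\big(v,[u,u']\big)=\partial_{[u,u']}F
&=\partial_u\,\sigma(v,u')-\partial_{u'}\,\sigma(v,u)\\
&=\sigma(\partial_uv,u')-\sigma(\partial_{u'}v,u)+\sigma\big(v,[u,u']\big)~.
\end{align*}
Every term is defined, because $v$ and its derivatives take values in $E_\spc$. Cancelling, we find the symmetry relation
\begin{equation}\label{eqn:symmetry}
\sigma(\partial_uv,u')=\sigma(\partial_{u'}v,u)~,
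\end{equation}
and likewise for $w$. The product rule, antisymmetry of $\sigma$ and \eqref{eqn:symmetry} now give
\begin{equation}
\partial_u\,\sigma(w,v)=\sigma(\partial_uw,v)-\sigma(\partial_uv,w)
=\sigma(\partial_vw,u)-\sigma(\partial_wv,u)=\sigma\big([v,w],u\big)~,
\end{equation}
which is \eqref{eqn:ham} for the pair \eqref{eqn:bracket}.

\paragraph{Poisson algebra axioms:}
Let $p=(F,v)$, $q=(G,w)$ and $r=(H,u)$ lie in $\PP(M)(t)$. The product is bilinear and commutative with unit $\mathbf{1}$. It is associative because $(pq)r$ and $p(qr)$ both equal $(FGH,\,FGu+FHw+GHv)$. The expression $(\sigma(w,v),[v,w])$ shows that the bracket is bilinear and antisymmetric.
\sk

For the remaining two axioms we use the expression $(\partial_vG,[v,w])$. The Jacobi identity $\{p,\{q,r\}\}-\{q,\{p,r\}\}=\{\{p,q\},r\}$ then has the components
\begin{equation}
\partial_v\partial_wH-\partial_w\partial_vH=\partial_{[v,w]}H~,\qquad
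[v,[w,u]]-[w,[v,u]]=[[v,w],u]~.
\end{equation}
The first is \eqref{eqn:identities}. By \eqref{eqn:identities} again, the second is the Jacobi identity for commutators of the operators $\partial_v,\partial_w,\partial_u$, applied to $\varphi$. Finally, \eqref{eqn:product} and \eqref{eqn:identities} give $[v,Gu]=(\partial_vG)\,u+G\,[v,u]$, and hence
\begin{align*}
\{p,qr\}&=\big(H\,\partial_vG,\ (\partial_vG)\,u+H\,[v,w]\big)+\big(G\,\partial_vH,\ G\,[v,u]+(\partial_vH)\,w\big)\\
&=\{p,q\}\,r+q\,\{p,r\}~.
\end{align*}
As $t$ was arbitrary, these are identities between morphisms in $\CC$. This completes the proof of the following result.

\begin{theo}[Benini and Schenkel]\label{theo:main}
Let $M$ be an oriented and time-oriented globally hyperbolic Lorentzian manifold, with Cauchy surfaces compact or not, and let $\rho:\bbR\to\bbR$ be smooth. The componentwise $R$-module structure and the operations \eqref{eqn:operations} make the object $\PP(M)$ of \eqref{eqn:P} a Poisson algebra in the Cahiers topos.
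\end{theo}

This is \cite[Theorem 2]{BS}. If $\Sigma$ is compact, then $J(\Sigma)=M$ implies $E_\spc=E$, and we recover \cite[Theorem 1]{BS}.

\section{\label{sec:conclusion}Concluding remarks}
In Sections \ref{sec:vector} and \ref{sec:poisson} we used only that $\square$ is $R$-linear, that $E_\spc$ is a Euclidean submodule of $E$, and that $\sigma$ is $R$-bilinear and antisymmetric. No compatibility between $\sigma$ and the field equation was needed. In particular, conservation of the presymplectic current, which makes $\omega$ independent of $\Sigma$, plays no part in the existence of the Poisson structure.
\sk

The argument does rely on the linearity of the space of fields and on the fact that $\sigma$ does not depend on the background solution $\Phi$. Both hold for all theories covered by the theorem of \cite{BS}. For theories such as wave maps, where they fail, our proof does not apply as it stands.

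\appendix
\section{\label{app:comparison}Comparison with the original definitions}
Three of the objects in Theorem \ref{theo:main} are introduced in \cite{BS} by abstract constructions. We verify that these yield the formulas used above. The remaining definitions are the same as ours.

\paragraph{Spacelike compact tangent bundle:}
In \cite{BS} this is the colimit, over compact $K\subseteq M$, of the subsheaves of $T\Sol$ on which $\Psi$ vanishes outside $J(K)$. A directed colimit of subsheaves consists of the sections that lie locally in one of them. This is the condition $\Psi\in E_\spc(t)$.

\paragraph{Lie bracket:}
In \cite{BS} the bracket of $v$ and $w$ is the vector field $z$ determined by $w_{-b}v_{-a}w_bv_a\Phi=z_{ab}\Phi$, for $a=\epsilon_1$ and $b=\epsilon_2$. By \eqref{eqn:twostep} with $f=\varphi$, the maps $v_{-a}$ and $w_{-b}$ are inverse to $v_a$ and $w_b$. The condition is thus equivalent to $w_bv_a\Phi=v_aw_bz_{ab}\Phi$, which we obtained from \eqref{eqn:difference2} for the bracket \eqref{eqn:lie}.

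\paragraph{Presymplectic form:}
In \cite{BS} this is the integral over $\Sigma$ of the current
\[
\partial_v\,\theta(w)-\partial_w\,\theta(v)-\theta([v,w])~,\qquad\text{where}\quad\theta(v):=-v\,{\ast}\dd_M\varphi~.
\]
The product rule gives $\partial_v\,\theta(w)=-(\partial_vw)\,{\ast}\dd_M\varphi-w\,{\ast}\dd_Mv$. The terms containing ${\ast}\dd_M\varphi$ cancel by \eqref{eqn:lie}, so the current equals $v\,{\ast}\dd_Mw-w\,{\ast}\dd_Mv$. When $v$ or $w$ is spacelike compact, its integral is $\sigma(v,w)$ by \eqref{eqn:sigma}.

\begin{thebibliography}{99}

\bibitem{AB}
L.~Aintablian and C.~Blohmann,
``Cartan calculus in tangent categories,''
arXiv:2607.11169.

\bibitem{BGP}
C.~B\"ar, N.~Ginoux and F.~Pf\"affle,
\emph{Wave equations on Lorentzian manifolds and quantization},
European Mathematical Society, Z\"urich (2007).

\bibitem{BS}
M.~Benini and A.~Schenkel,
``Poisson algebras for non-linear field theories in the Cahiers topos,''
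Ann.\ Henri Poincar\'e \textbf{18} (2017), arXiv:1602.00708.

\bibitem{Blohmann}
C.~Blohmann,
``Cartan calculus of cubical forms in tangent categories,''
arXiv:2609.05963.

\bibitem{ChernoffMarsden}
P.~R.~Chernoff and J.~E.~Marsden,
\emph{Properties of infinite dimensional Hamiltonian systems},
Lecture Notes in Mathematics \textbf{425}, Springer (1974).

\bibitem{CockettCruttwell}
J.~R.~B.~Cockett and G.~S.~H.~Cruttwell,
``The Jacobi identity for tangent categories,''
Cah.\ Topol.\ G\'eom.\ Diff\'er.\ Cat\'eg.\ \textbf{56} (2015).

\bibitem{Dubuc}
E.~J.~Dubuc,
``Sur les mod\`eles de la g\'eom\'etrie diff\'erentielle synth\'etique,''
Cah.\ Topol.\ G\'eom.\ Diff\'er.\ \textbf{20} (1979).

\bibitem{GS1}
G.~Giotopoulos and H.~Sati,
``Field theory via higher geometry I: Smooth sets of fields,''
J.\ Geom.\ Phys.\ \textbf{213} (2025), arXiv:2312.16301.

\bibitem{GS2}
G.~Giotopoulos and H.~Sati,
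``Field theory via higher geometry II: Thickened smooth sets as synthetic foundations,''
arXiv:2512.22816.

\bibitem{Kock}
A.~Kock,
\emph{Synthetic differential geometry}, 2nd edition,
Cambridge University Press (2006).

\bibitem{Lavendhomme}
R.~Lavendhomme,
\emph{Basic concepts of synthetic differential geometry},
Kluwer (1996).

\bibitem{Palais}
R.~S.~Palais,
``The symmetries of solitons,''
Bull.\ Amer.\ Math.\ Soc.\ \textbf{34} (1997), arXiv:dg-ga/9708004.

\bibitem{ReyesWraith}
G.~E.~Reyes and G.~C.~Wraith,
``A note on tangent bundles in a category with a ring object,''
Math.\ Scand.\ \textbf{42} (1978).

\bibitem{Zuckerman}
G.~J.~Zuckerman,
``Action principles and global geometry,''
in S.~T.~Yau (ed.), \emph{Mathematical aspects of string theory},
World Scientific (1987).

\end{thebibliography}

\end{document}
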